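\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introThm}{Theorem}
\renewcommand{\theintroThm}{\Alph{introThm}}
\numberwithin{equation}{section}

\newcommand{\bW}{\mathbb W}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfA}{\mathbf A}
\newcommand{\caO}{\mathcal O}
\newcommand{\caC}{\mathcal C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\pf}{\mathrm{perf}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cond}{cond}
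\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\charac}{char}

\begin{document}

\title{Perfect loops of varieties without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov proved that the perfect loop space $LX$ of a proper scheme $X$ over a local field $F$ is a scheme if $X$ has a proper model without rational curves in the geometric special fibre. We determine what happens without such a model. A projective scheme $X$ contains no geometric rational curve if and only if, over every finite extension of $F$, a natural \'etale $\bZ$-cover of $LX$ is an ind-algebraic space. The functor $LX$ itself is an algebraic space if and only if a numerical invariant of its loops is bounded, and this can fail for smooth projective varieties without rational curves. For smooth $X$, the map $L^+\fX\to LX$ is an isomorphism exactly when the model $\fX$ has the N\'eron mapping property.
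\end{abstract}

\maketitle

\section{Introduction}

Fix a complete discretely valued field $F$ whose residue field $k$ is perfect of characteristic $p>0$. We write $\caO$ for its integers and $\varpi$ for a uniformizer. The characteristic of $F$ may be $0$ or $p$.

An $F$-scheme $X$ has a perfect loop space $LX$, and an $\caO$-scheme $\fX$ has a positive loop space $L^+\fX$. Both are functors on perfect $k$-algebras, and the second is always a scheme. For proper $X$, Ivanov \cite{Iva26} obtained two results in opposite directions. If $X$ contains a rational curve over the completed maximal unramified extension of $F$, then $LX$ is not a filtered colimit of schemes. If $X$ has a proper model $\fX$ with no rational curve in the geometric \emph{special} fibre, then $L^+\fX\cong LX$; this is the main theorem of \emph{loc.cit.} Many varieties, starting with the Tate curve, satisfy neither hypothesis. The obvious way to complete the picture would be to show that $LX$ is representable whenever $X$ itself has no rational curve. We show that this is false, and we prove three necessary and sufficient criteria which take its place.

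\subsection*{Rational curves in the generic fibre}
Let $X\subseteq\bfP^N_F$ be a closed subscheme and let $X^\circ\subseteq\bfA_F^{N+1}\sm\{0\}$ be the punctured cone over it. The \'etale sheaf
\[ L^\natural X=LX^\circ/L^+\bG_m \]
is a $\bZ$-torsor over $LX$ for the \'etale topology (Corollary \ref{cor:torsor}). By an \emph{ind-scheme} (resp.\ \emph{ind-space}) we mean the union of a sequence of perfect schemes (resp.\ perfect algebraic spaces) along closed immersions. As in \cite{Iva23}, the terms need not be quasi-compact. We say that $X$ \emph{has no rational curves} if every $\bar F$-morphism $\bfP^1_{\bar F}\to X_{\bar F}$ is constant. This is implied by the hypothesis of Ivanov's theorem, because rational curves specialize to unions of rational curves.

\begin{introThm}[see Theorem \ref{thm:dichotomy}]\label{A}
For a projective $F$-scheme $X\subseteq \bfP^N_F$ the following are equivalent:
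\begin{itemize}
\item[(i)] $X$ has no rational curves;
\item[(ii)] $LX^\circ_{F'}$ is an ind-scheme for every finite extension $F'/F$;
\item[(iii)] $L^\natural X_{F'}$ is an ind-space for every finite extension $F'/F$.
\end{itemize}
\end{introThm}

Here the loop spaces are formed relative to $F'$. Thus, in the absence of rational curves, $LX$ is \'etale locally ind-representable, however bad the reduction of $X$ may be.

\subsection*{Representability}
A point $x\in LX(V)$ with values in a perfect valuation ring $V$ has homogeneous coordinates $f_0,\dots,f_N$ in the ramified Witt ring $\bW(V)$, not all divisible by $\varpi$. Its \emph{conductor} is the least $n$ with $\varpi^n\in(f_0,\dots,f_N)$. Its \emph{height} is the largest $n$ such that all $f_i$ become divisible by $\varpi^n$ over the residue field of $V$.

\begin{introThm}[see Theorem \ref{thm:rep}]\label{B}
Let $X$ be projective over $F$. Then $LX$ is an algebraic space if and only if the conductors of its points with values in valuation rings are bounded. If $X$ has no rational curves, this holds if and only if their heights are bounded.
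\end{introThm}

A point has height $0$ exactly when it extends to the closure $\fX$ of $X$ in $\bfP^N_\caO$. So the situation $L^+\fX\cong LX$ of \cite{Iva26} is the case of the bound $0$. For smooth $X$ without rational curves, the criterion can be tested on power series in one variable (Corollary \ref{cor:discs}).

\subsection*{N\'eron models}
For smooth $X$ we find the exact hypothesis under which the conclusion of Ivanov's theorem holds. Properness is not needed.

\begin{introThm}[see Theorem \ref{thm:neron}]\label{C}
Let $\fX$ be a separated $\caO$-scheme of finite type with smooth generic fibre $X$. Then $L^+\fX\to LX$ is an isomorphism if and only if $\fX(B)=X(B[\varpi^{-1}])$ for every smooth $\caO$-algebra $B$.
\end{introThm}

Proper models without rational curves have this mapping property by \cite[Proposition 6.2]{GLL15}, but so do many others. In particular, $LX$ is the jet scheme of the N\'eron model for every abelian variety and every smooth proper curve of positive genus (Corollary \ref{cor:examples}).

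\subsection*{A counterexample}
The boundedness condition in Theorem \ref{B} cannot be omitted.

\begin{introThm}[see Theorem \ref{thm:counter}]\label{D}
Over every $F$ there is a smooth projective variety $X$ without rational curves such that $LX$ is not an algebraic space. One can arrange that $X$ has a finite \'etale cover whose loop space is a scheme.
\end{introThm}

We do not know whether the algebraic space in Theorem \ref{B} is always a scheme, nor whether $LX$ itself is a filtered colimit of schemes whenever $X$ has no rational curves. Proper schemes which are neither projective nor smooth are not treated here.

\medskip
\noindent\textbf{Outline of proof of Theorems \ref{A} and \ref{B}.}
As in \cite{Iva26}, we test everything on valuation rings and regard $\Spec\bW(V)$ as a disc. The height of a loop bounds the number of zeros of a suitable coordinate on this disc. If the conductor is large compared with the height, rescaling around a near-common zero of the coordinates produces a polynomial map which solves the equations of $X$ to high precision. The Nullstellensatz excludes this (\S\ref{sec:conductor}). The argument is modelled on Brody's reparametrization in complex geometry.

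A bound on the conductor makes the condition that the coordinates have no common zero depend on finitely many Witt components. It also makes this condition excisive in the sense of Bhatt--Mathew \cite{BM21}. In \S\ref{sec:criterion} we deduce from Zariski's connectedness theorem that any such condition is represented by a scheme. In \S\ref{sec:rep} we divide by $L^+\bG_m$. Theorems \ref{C} and \ref{D} do not depend on these arguments.

\section{Notation and preliminaries}

Let $\Perf_k$ be the category of perfect $k$-algebras. For $R\in\Perf_k$ put $\bW(R)=W(R)\otimes_{W(k)}\caO$ if $\charac F=0$ and $\bW(R)=R[\![\varpi]\!]$ otherwise. Put $\bW_r(R)=\bW(R)/\varpi^r$ and $\widetilde R=\bW(R)[\varpi^{-1}]$. An element of $\widetilde R$ is uniquely a series $\sum_{j\gg-\infty}[x_j]\varpi^j$, and we call the $x_j\in R$ its \emph{digits}.

Outside \S\ref{sec:criterion}, a valuation ring denoted by $V$ lies in $\Perf_k$. Fields count as valuation rings. An \emph{extension} of valuation rings is an injective local map. Quotients of functors are formed in \'etale sheaves on $\Perf_k$.

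\subsection{Loop spaces}
We set $LX(R)=X(\widetilde R)$, $L^+\fX(R)=\fX(\bW(R))$ and $L_r^+\fX(R)=\fX(\bW_r(R))$. A map of affine schemes is a \emph{v-cover} if every valuation ring over the target lifts to the source after an extension. We use the following known facts.
\begin{itemize}
\item[(F1)] Perfect schemes are v-sheaves, vector bundles on them satisfy v-descent, and $H^1_v(\Spec R,\bG_a)=0$ \cite[Theorem 4.1]{BS17}.
\item[(F2)] If $X$ is quasi-projective, then $LX$ is a v-sheaf whose diagonal is a closed immersion \cite[Theorem 5.1, Lemma 3.5]{Iva23}.
\item[(F3)] If each connected component of $\Spec R$ is the spectrum of a valuation ring, then line bundles on $\Spec\widetilde R$ are trivial \cite[Theorem 6.1]{Iva23}. Every affine perfect scheme has a v-cover of this form \cite[Lemma 6.2]{BS17}.
\item[(F4)] For $\fX$ separated of finite type with generic fibre $X$, the functor $L^+\fX$ is a quasi-compact perfect scheme and $L^+\fX\to LX$ is injective. For proper $\fX$ this map is bijective on field-valued points \cite[\S2.2, \S4]{Iva26}.
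\end{itemize}

\subsection{Order, conductor and height}
Let $f=(f_0,\dots,f_N)\in\widetilde R^{N+1}$. For $y\in\Spec R$, the \emph{order} $\ord_y(f)$ is the least $j$ such that the $j$th digit of some $f_i$ is non-zero at $y$. The loci $\{\ord(f)\ge j\}$ are closed and constructible. Applying this to a unit and its inverse gives $L\bG_m=L^+\bG_m\times\underline{\bZ}$. For $f\in\bW(R)^{N+1}$, let $(f)\subseteq\bW(R)$ be the ideal generated by the $f_i$, and put
\[ \cond(f)=\inf\{n\ge0 : \varpi^n\in(f)\}\in\bZ_{\ge0}\cup\{\infty\}. \]
We write $f\cdot g=\sum_i f_ig_i$.

\begin{lm}\label{lm:cond}
Let $V$ be a valuation ring and $f\in\bW(V)^{N+1}$.
\begin{itemize}
\item[(i)] One has $\cond(f)\le n$ if and only if $\varpi^n\in(f)\bW_{n+1}(V)$.
\item[(ii)] $\cond(f)$ does not change under extensions of $V$.
\item[(iii)] For every prime $\fp\subseteq V$ one has $\cond(f)\le\cond(f|_{V_\fp})+\cond(f|_{V/\fp})$.
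\end{itemize}
\end{lm}
\begin{proof}
Part (i) holds because $1+\varpi\bW(V)$ consists of units. An extension $V\to V'$ is faithfully flat, hence so is $\bW_{n+1}(V)\to\bW_{n+1}(V')$, and (ii) follows.

For (iii), let $\varpi^a=f\cdot g'$ over $V_\fp$. Let $\varpi^b=f\cdot g+z$ over $V$, where all digits of $z$ lie in $\fp$. As $\fp=\fp V_\fp$, the tuple $zg'$ has entries in $\bW(V)$. Then $\varpi^{a+b}=f\cdot(\varpi^ag+zg')$.
\end{proof}

Until the end of \S\ref{sec:rep}, $X\subseteq\bfP^N_F$ is a closed subscheme, $\fX$ is its closure in $\bfP^N_\caO$, and $\fC\subseteq\bfA^{N+1}_\caO$ is the affine cone over $\fX$. Let $\Phi_1,\dots,\Phi_s$ be homogeneous equations for $\fC$. Then $LX^\circ(R)$ is the set of $f\in\widetilde R^{N+1}$ which satisfy all $\Phi_l$ and generate the unit ideal of $\widetilde R$. We denote the image of $f$ in $LX(R)$ by $\langle f\rangle$.

By (F3), every $x\in LX(V)$ is of the form $\langle f\rangle$ with $f$ of order $0$ at the generic point of $\Spec V$. This $f$ lies in $\bW(V)^{N+1}$ and is unique up to $\bW(V)^\times$. We put $\cond(x)=\cond(f)$, and we let $\hgt(x)$ be the order of $f$ at the closed point. Clearly $\hgt(x)\le\cond(x)<\infty$.

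For $d\ge0$, let $Z_d\subseteq LX^\circ$ be the locally closed subfunctor on which $0\le\ord\le d$. For example, $Z_0$ is the positive loop space of the complement of the zero section in $\fC$. We will study the following condition:
\begin{equation}\tag{$\mathrm B_d$}
\text{there is $n$ such that $\cond(f)\le n$ for all valuation rings $V$ and all $f\in Z_d(V)$.}
\end{equation}

\subsection{Homogeneous coordinates}
In equal characteristic, Corollary \ref{cor:torsor} below also follows from the results on $\mathrm{Pic}(R(\!(\varpi)\!))$ in \cite{BC22}.

\begin{lm}\label{lm:cocycle}
Let $R\to R'$ be a v-cover in $\Perf_k$, and let $H$ be $L_r^+\bG_m$, $L^+\bG_m$ or $L\bG_m$. Every \v Cech cocycle in $H(R'\otimes_RR')$ becomes a coboundary after an \'etale cover of $R$.
\end{lm}
\begin{proof}
The first two groups have complete filtrations with graded pieces $\bG_m,\bG_a,\bG_a,\dots$. For them the claim follows from (F1) by successive approximation, and a Zariski cover suffices.

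It remains to treat a locally constant cocycle $c\colon\Spec(R'\otimes_RR')\to\bZ$. By a limit argument we may assume that $R$ is strictly henselian. Let $|c|\le C$ and choose $m>5C$. \'Etale cohomology with finite coefficients satisfies v-descent \cite[Theorem 5.4]{BM21}. So $c$ is, modulo $m$, the coboundary of a locally constant function $b\colon\Spec R'\to\bZ/m$. Normalize $b$ to vanish at one point of the closed fibre.

Values of $b$ at two points of one fibre differ by the class of an integer in $[-C,C]$. As $R\to R'$ is a v-cover, every fibre contains a point which specializes into the closed fibre. Hence $b$ lifts to a function $\tilde b$ with values in $[-2C,2C]$. The coboundary of $\tilde b$ differs from $c$ by multiples of $m$ of absolute value at most $5C$, so it equals $c$.
\end{proof}

\begin{cor}\label{cor:torsor}
For the \'etale topology, $LX^\circ\to LX$ is an $L\bG_m$-torsor. Hence $L^\natural X\to LX$ is a $\bZ$-torsor.
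\end{cor}
\begin{proof}
The non-empty fibres of $LX^\circ(R)\to LX(R)$ are free $\widetilde R^\times$-orbits. By (F3), a point of $LX(R)$ lifts to $LX^\circ$ over a v-cover. By Lemma \ref{lm:cocycle}, \'etale locally on $R$ the lift can be rescaled so that its two pullbacks agree. It then descends by (F2).
\end{proof}

\begin{lm}\label{lm:qc}
Let $U$ be a quasi-compact algebraic space and let $U\to L\bfP^M$ be a map. The images of the points of $U$ with values in valuation rings have bounded conductor.
\end{lm}
\begin{proof}
By Corollary \ref{cor:torsor} there is an \'etale surjection $\Spec R\to U$ on which the map is given by $\langle f\rangle$, with $f\in\bW(R)^{M+1}$ and $\cond(f)<\infty$. A point of $U(V)$ lifts to $\Spec R$ after an extension of $V$. So its image has conductor at most $\cond(f)$, by Lemma \ref{lm:cond}(ii).
\end{proof}

If $LX$ is an algebraic space, then it is quasi-compact by (F4), and so the lemma applies to $U=LX$.

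\section{Absence of rational curves bounds the conductor}\label{sec:conductor}

The goal of this section is the following estimate.

\begin{prop}\label{prop:bound}
If $X$ has no rational curves, then $(\mathrm B_d)$ holds for every $d$.
\end{prop}

In the next two lemmas, $V$ is a complete valuation ring of rank one with algebraically closed fraction field. Let $v$ be its valuation, $\fm$ its maximal ideal and $\kappa$ its residue field. Put $A=\bW(V)$, a local domain. We say that $\xi\in A$ has \emph{degree one} if $\xi=[a]+\varpi u$ with $0\ne a\in\fm$ and $u\in A^\times$. Equivalently, $\xi\notin\varpi A$ and $\xi$ maps to a uniformizer of $\bW(\kappa)$. For finite $k$ the first lemma is due to Fargues--Fontaine \cite{FF18}.

\begin{lm}\label{lm:FF}
\begin{itemize}
\item[(i)] Let $\xi=[a]+\varpi u$ have degree one. Then $A/\xi$ is a valuation ring, each element of which is a unit times some $[x]$. Its valuation $v_\xi$ satisfies $v_\xi([x])=v(x)$ and $v_\xi(\varpi)=v(a)$.
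\item[(ii)] Let $g\in A$ have finite order $d$ at the closed point of $\Spec V$. Then $g$ is a unit times a product of $d$ elements, each of which is $\varpi$ or has degree one.
\end{itemize}
\end{lm}
\begin{proof}
(i) The element $\xi$ is a non-zero divisor modulo every power of $\varpi$. So $A/\xi$ has no $\varpi$-torsion. It is also $\varpi$-adically separated: if $y\equiv\xi x_m\bmod\varpi^m$ for all $m$, then the $x_m$ converge. In $A/\xi$ the elements $\varpi$ and $[a]$ generate the same ideal, with quotient $V/a$. Thus a non-zero element can be written as
\[ [a]^j([x]+[a]z)=[a^jx](1+[a/x]z)\qquad\text{with } x\notin aV. \]
For $x\neq0$ the element $[x]$ divides a power of $\varpi$ in $A/\xi$, so it is a non-zero divisor. It is a unit only if $x\notin\fm$. This proves (i).

(ii) By induction it suffices to find one factor of degree one when $d\ge1$ and $g\notin\varpi A$. If $\charac F=p$, use Weierstrass preparation.

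Let $\charac F=0$. The norm $\Nm(g)\in W(V)$ is non-zero modulo $p$, and its image in $W(\kappa)$ has valuation $d$. By \cite[\S2.2, Th\'eor\`eme 2.4.1]{FF18}, such an element is killed by a surjection $\theta\colon W(V)\to\caO_C$. Here $C$ is a complete algebraically closed field of characteristic $0$, and $x\mapsto\theta([x])$ is a valuation-preserving surjection $V\to\caO_C$. We have $\theta(\Nm g)=\prod_\sigma(\theta\otimes\sigma)(g)$, where $\sigma$ runs over the $W(k)$-embeddings $\caO\to\caO_C$. So some $\theta\otimes\sigma$ kills $g$. Choose $a$ with $\theta([a])=\sigma(\varpi)$ and put $\xi=\varpi-[a]$. By (i), $\theta\otimes\sigma$ induces an injection on $A/\xi$. Hence $\xi$ divides $g$.
\end{proof}

Assume that $X$ has no rational curves, and fix $d\ge1$. Consider the polynomials $P_i=\sum_{j=0}^da_{ij}T^j$, for $0\le i\le N$, with indeterminate coefficients. Let $J\subseteq\caO[a_{ij}]$ be the ideal generated by the coefficients of all $\Phi_l(P_0,\dots,P_N)$. A non-zero $\bar F$-point of the zero locus of $J$ defines a map $\bfP^1_{\bar F}\to X_{\bar F}$. This map is constant, so the matrix $(a_{ij})$ has rank one. By the Nullstellensatz there is an integer $e\ge1$ with
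\begin{equation}\label{eq:null}
(\varpi\mu)^e\in J\qquad\text{for every $2\times2$ minor $\mu$ of $(a_{ij})$.}
\end{equation}

\begin{lm}\label{lm:bubble}
Let $f\in Z_d(V)$. For every $\xi$ of degree one,
\[ \phi(\xi):=\min_i v_\xi(f_i)/v_\xi(\varpi)<2de. \]
\end{lm}
\begin{proof}
The function $\phi$ is bounded by $\cond(f)$. So it suffices to show that if $\phi(\xi)\ge2de$, then $\phi(\xi')\ge\phi(\xi)+1$ for some $\xi'$. Write $\xi=[a]+\varpi u$, and normalize $v$ so that $v(a)=1$.

\emph{Step 1: rescaling.} By Lemma \ref{lm:FF}(i) we can write
\[ f_i=\sum_{j=0}^du_{ij}[x_{ij}]\xi^j+r_i\xi^{d+1},\qquad u_{ij}\in A^\times,\quad x_{ij}\in V,\quad r_i\in A. \]
Put $\nu_j=\min_iv(x_{ij})$, so that $\nu_0=\phi(\xi)>0$. As $f$ has order at most $d$ at the closed point, $\nu_j=0$ for some $1\le j\le d$. Hence
\[ \rho:=\max_{1\le j\le d}\frac{\nu_0-\nu_j}{j}\ \ge\ \frac{\nu_0}d\ \ge\ 2e. \]
Choose $b,c\in V$ with $v(b)=\nu_0$ and $v(c)=\rho$. Put $A'=A[T]/([c]T-\xi)$.

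The element $[c]$ is a non-zero divisor modulo $\xi$ in the domain $A$. Hence $\xi$ is a non-zero divisor modulo $[c]$, and so $A'$ has no $[c]$-torsion. As $b$ divides $c^d$, it has no $[b]$-torsion either. In $A'$ we have $f_i=[b]f_i'$, where
\[ f_i'=\sum_{j=0}^du_{ij}[x_{ij}c^j/b]\,T^j+[c]\,[c^d/b]\,r_iT^{d+1}. \]
All the fractions lie in $V$ by the choice of $\rho$. Among the $x_{ij}c^j/b$ there is a unit with $j=0$ and a unit with $j\ge1$. By homogeneity, $\Phi_l(f')=0$ for all $l$.

\emph{Step 2: the rescaled map is almost constant.} We have $A'/[c]=\Lambda[T]$ with $\Lambda=A/(\xi,[c])$. The image $P$ of $f'$ in $\Lambda[T]^{N+1}$ has degree at most $d$ and satisfies the $\Phi_l$. Let $\mu\in A/\xi$ lift a $2\times2$ minor of its coefficient matrix. By \eqref{eq:null}, $e(1+v_\xi(\mu))\ge\rho\ge2e$, so $v_\xi(\mu)\ge1$.

Thus all these minors vanish in $\Lambda/\varpi=V/a$. Choose $i_0$ such that $P_{i_0}(0)$ is a unit. Over $V/a$, each $P_i$ is a constant multiple of $P_{i_0}$. Hence $P_{i_0}$ also has a unit coefficient in positive degree. A lift of it to $V[T]$ therefore has a root $\tau\in V$, and $P(\tau)=0$ in $(V/a)^{N+1}$.

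\emph{Step 3: recentring.} Put $\xi'=\xi-[c\tau]$. As $v(c)>1$, this element has degree one and $v_{\xi'}(\varpi)=1$. Sending $T$ to $[\tau]$ defines a map $A'\to A/\xi'$. The image of $f'$ reduces to $P(\tau)=0$ in $A/(\xi',\varpi)=V/a$. So $v_{\xi'}(f_i)\ge\nu_0+1$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
The case $d=0$ is trivial. Let $d\ge1$ and $f\in Z_d(V)$.

Suppose first that $V$ has rank one. By Lemma \ref{lm:cond}(ii) we may assume that $V$ is complete with algebraically closed fraction field. By Lemma \ref{lm:FF}(ii), some $f_i$ is a unit times $\xi_1\cdots\xi_{d'}$, where $d'\le d$ and each $\xi_j$ is $\varpi$ or has degree one. By Lemma \ref{lm:bubble}, $\varpi^{2de}\in(f)+(\xi_j)$ for every $j$. Multiplying these relations gives $\cond(f)\le2d^2e$.

Now let $V$ be arbitrary. For $1\le j\le d$, the locus $\{\ord(f)\ge j\}$ is the zero set of one element $t_j\in V$. If $t_j$ is neither $0$ nor a unit, then $\bigcap_mt_j^mV\subsetneq\sqrt{t_jV}$ are adjacent primes. Cut $\Spec V$ at all these primes. This gives at most $2d+1$ subquotients $V_\fq/\fp$. Each of them either has rank one, or has the property that $\ord(f)$ is constant on it. In the latter case $f$ has conductor at most $d$ over it. By Lemma \ref{lm:cond}(iii), $\cond(f)\le2d^2e(2d+1)$.
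\end{proof}

\section{Excisive subfunctors are representable}\label{sec:criterion}

In this section valuation rings need not be perfect. Let $G\to S$ be a morphism of separated $k$-schemes of finite type. Call a valuation ring $V$ over $S$ \emph{good} if $\Spec V\to S$ lifts to $G$ after an extension of $V$. This property is insensitive to extensions, and it passes from $V$ to every valuation ring over $V$. Let $S^\circ\subseteq S^\pf$ be the \'etale subsheaf on $\Perf_k$ consisting of those $\Spec R\to S$ for which all valuation rings over $R$ are good.

\begin{prop}\label{prop:criterion}
Assume the following excision property.
\begin{itemize}
\item[(E)] If $V$ is a valuation ring over $S$ with a prime $\fp$ such that $V_\fp$ and $V/\fp$ are good, then $V$ is good.
\end{itemize}
Then $S^\circ$ is a perfect scheme, and $S^\circ\to S^\pf$ is quasi-affine.
\end{prop}

\begin{lm}\label{lm:normal}
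Assume \textup{(E)}. Let $Y\subseteq S$ be an integral closed subscheme with normalization $Y^\nu$. There are a normal dense open $Y_0\subseteq Y$ and an open $U_Y\subseteq Y^\nu$ such that:
\begin{itemize}
\item[(a)] every valuation ring over $U_Y$ is good;
\item[(b)] every good valuation ring over $Y^\nu$ whose generic point lies over $Y_0$ maps into $U_Y$.
\end{itemize}
\end{lm}
\begin{proof}
Choose $Y_0$ such that $G\times_SY_0$ is flat over $Y_0$. By Raynaud--Gruson \cite[Tag 081R]{Sta}, there is a $Y_0$-admissible blowup $\beta\colon B\to Y^\nu$ such that the schematic closure $G'$ of $G\times_SY_0$ in $G\times_SB$ is flat over $B$. Let $O\subseteq B$ be the image of $G'$, which is open. All valuation rings over $O$ are good, because $G'\to O$ is faithfully flat. Conversely, take a good valuation ring over $B$ with generic point in $Y_0$. Any lift of an extension of it to $G\times_SB$ factors through $G'$. So it maps into $O$.

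We claim that $O$ is a union of fibres of $\beta$. The fibres are noetherian, and they are connected by Zariski's theorem. So it suffices to show that if $b\in O$ specializes to $b'$ and $\beta(b)=\beta(b')=y$, then $b'\in O$.

Choose a valuation ring $V$ of the function field of $B$, centred at $b'$, with a prime $\fp$ lying over $b$. Then $V_\fp$ is good. The field $k(y)$ is good, since its extension $k(b)$ is. As $\Spec V/\fp\to Y^\nu$ factors through $\Spec k(y)$, the ring $V/\fp$ is good as well. By (E), $V$ is good, and therefore $b'\in O$.

As $\beta$ is closed, $O=\beta^{-1}(U_Y)$ for an open $U_Y$. Both (a) and (b) now follow from the valuative criterion for the proper surjection $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
By noetherian induction, choose finitely many $Y$ such that the $Y_0$ cover $S$. Put $\bar S=\coprod Y^\nu$ and $S'=\coprod U_Y$. Then $\bar S\to S$ is finite, $S'\subseteq\bar S$ is open, and a valuation ring over $S$ is good if and only if it lifts to $S'$.

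Let $x$ be a point in the image of $S'\to S$. Choose an \'etale neighbourhood $(U,u)$ of $x$ such that $\bar S\times_SU=\coprod_i\bar S_i$, where each $\bar S_i$ has exactly one point $u_i$ over $u$. Let $S_i'\subseteq\bar S_i$ be the preimage of $S'$, and let $I=\{i:u_i\in S_i'\}$. This set is non-empty. After shrinking $U$ we have $S_i'=\bar S_i$ for all $i\in I$. Let $T\subseteq U$ be the union of the images of these $\bar S_i$, as a reduced closed subscheme. Then $u\in T$, and all valuation rings over $T$ are good. For $i\notin I$, let $T_i\subseteq\bar S_i$ be the preimage of $T$. Shrinking $U$ again, we may assume that every irreducible component of $T_i$ contains $u_i$.

We claim that $T_i\cap S_i'=\varnothing$ for $i\notin I$. Otherwise the generic point $w$ of some component of $T_i$ lies in $S_i'$. Choose a generic point $\eta$ of $\bar S_i$ specializing to $w$. Choose a valuation ring $V$ over $\bar S_i$ with a prime $\fp$, such that the generic point, $\fp$ and the closed point map to $\eta$, $w$ and $u_i$ respectively. Then $V_\fp$ maps to $S'$ and $V/\fp$ maps to $T$. So $V$ is good by (E). Lemma \ref{lm:normal}(b) gives $u_i\in S_i'$, a contradiction.

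A good valuation ring over $U$ lifts to some $S_i'$. If its closed point lies in $T$, then $i\in I$ by the claim, so all of it maps to $T$. Now take any map $\Spec R\to S^\circ$. The preimage of $T$ in $\Spec R\times_SU$ is closed and constructible. By what we just proved, it is stable under generization. Hence it is open. Perfect schemes are reduced, so $T^\pf\to S^\circ\times_{S^\pf}U^\pf$ is an open immersion. In particular, $T^\pf\to S^\circ$ is representable and \'etale.

As $x$ varies, these maps cover $S^\circ$. So $S^\circ$ is a perfect algebraic space, and $S^\circ\to S^\pf$ is a monomorphism locally of finite type. It is quasi-compact, because $S'^{\,\pf}\to S^\circ$ is surjective. Being separated and quasi-finite, it is representable and quasi-affine \cite[Tags 03XX, 02LR]{Sta}.
\end{proof}

\section{Bounded conductors imply representability}\label{sec:rep}

We first treat the bounded pieces $Z_d$ of $LX^\circ$ and their quotients.

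\begin{lm}\label{lm:quotient}
Let $H=L_r^+\bG_m$ act on a quasi-affine perfect $k$-scheme $Y$, such that $H\times Y\to Y\times Y$ is a closed immersion. Then $Y/H$ is a quasi-compact separated algebraic space.
\end{lm}

For perfectly finitely presented schemes, results of this kind are in \cite[Appendix A]{Zhu17}.

\begin{proof}
The $\caO(H)$-comodule $\Gamma(Y,\caO_Y)$ is the filtered union of its finite-dimensional subcomodules $E$. The open subscheme $Y\subseteq\Spec\Gamma(Y,\caO_Y)$ is the locus where finitely many functions do not all vanish. As $Y$ is $H$-stable, we may replace these functions by the subcomodule $E_0$ which they generate. For $E\supseteq E_0$, let $k[E]$ be the subalgebra generated by $E$, and let $Y_E\subseteq\Spec k[E]$ be the open subscheme defined by $E_0$. Then $Y=\varprojlim Y_E^\pf$, with affine transition maps. The action on $Y_E^\pf$ comes from an action on $Y_E$ of a smooth affine group $H_E$ with perfection $H$.

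The map $H\times Y_E^\pf\to Y_E^\pf\times Y_E^\pf$ is affine. It is a closed immersion as soon as finitely many generators of the perfect algebra $\caO(H)$ are, on the members of a finite affine cover, pulled back from the target. This holds in the limit, hence for some $E$. Fix such an $E$. Then $H_E\times Y_E\to Y_E\times Y_E$ is finite. By Keel--Mori \cite{KM97} there is a separated algebraic space $M$ of finite type over $k$, and a universally open surjection $Y_E\to M$ whose geometric fibres are the orbits.

The map $H\times Y_E^\pf\to Y_E^\pf\times_{M^\pf}Y_E^\pf$ is a surjective closed immersion of perfect schemes, so it is an isomorphism. Thus $Y_E^\pf\to M^\pf$ is an $H$-torsor for the v-topology. By Lemma \ref{lm:cocycle} and (F1) it has sections \'etale locally. Pulling back the affine map $Y\to Y_E^\pf$ along these sections shows that $Y/H\to M^\pf$ is representable and affine.
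\end{proof}

\begin{prop}\label{prop:pieces}
Assume $(\mathrm B_d)$. Then $Z_d$ is a quasi-affine scheme, and $Z_d/L^+\bG_m$ is a quasi-compact separated algebraic space.
\end{prop}
\begin{proof}
\emph{Step 1: passage to a finite level.} Let $n\ge d$ be a bound as in $(\mathrm B_d)$. For $m>2n$, let $S_m\subseteq L_m^+\fC$ be the open subscheme where $\ord\le d$. By Lemma \ref{lm:cond}(i), the condition
\begin{equation}\label{eq:gap}
n<\cond(f)\le2n
\end{equation}
makes sense for $f\in S_m(V)$. We claim that for some $m$, no point of $S_m$ with values in a valuation ring satisfies it.

Otherwise choose such points $f^{(m)}\in S_m(V_m)$ for all $m$. Let $V$ be a non-principal ultraproduct of the $V_m$. It is a perfect valuation ring, and for each $r$ the ring $\bW_r(V)$ is the ultraproduct of the $\bW_r(V_m)$. So the $f^{(m)}$ define a point $f\in L^+\fC(V)$ of order at most $d$ which satisfies \eqref{eq:gap}. Its conductor is finite, so $f\in Z_d(V)$. This contradicts the choice of $n$.

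\emph{Step 2: $Z_d$ is a scheme.} Fix $m$ as in the claim. Put $S=S_m$ and
\[ G=\{(f,g)\in S\times L^+_{n+1}\bfA^{N+1}: f\cdot g=\varpi^n\}. \]
The map $G\to S$ is the perfection of a map of separated schemes of finite type, to which we apply \S\ref{sec:criterion}. By Lemma \ref{lm:cond}(i) and (ii), a point $f\in S(V)$ is good if and only if $\cond(f)\le n$. Lemma \ref{lm:cond}(iii), applied to any lift of $f$ to $\bW(V)^{N+1}$, together with Step 1 gives (E). So $S^\circ$ is a quasi-affine scheme by Proposition \ref{prop:criterion}.

We have $Z_d=S^\circ\times_{L_m^+\fC}L^+\fC$. Indeed, the inclusion $\subseteq$ is $(\mathrm B_d)$. A point of the right-hand side lies in $LX^\circ$ after a v-cover, hence lies in $LX^\circ$ by (F2). Thus $Z_d$ is affine over $S^\circ$.

\emph{Step 3: a slice.} Let $K_r=\ker(L^+\bG_m\to L_r^+\bG_m)$. Let $O\subseteq S^\circ$ be an affine open, with preimage $\Spec R\subseteq Z_d$ and universal point $f$. As a perfect ring, $R$ is generated by the functions on $O$ and the digits of $f$. So each element of $R$ is $K_r$-invariant for $r\gg m$.

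Write $f\cdot g=\varpi^{n'}$ with $g\in\bW(R)^{N+1}$. Let $g'$ be obtained from $g$ by deleting all digits of index greater than $n'$. Then $\lambda=\varpi^{-n'}f\cdot g'$ lies in $1+\varpi\bW(R)$. For large $r$ the tuple $g'$ is $K_r$-invariant, so $\lambda\colon\Spec R\to L^+\bG_m$ is $K_r$-equivariant. Let $\Sigma\subseteq L^+\bG_m$ be the closed subscheme on which all digits of index at least $r$ vanish. Multiplication identifies $K_r\times\Sigma$ with $L^+\bG_m$. Therefore $\Spec R\cong K_r\times\lambda^{-1}(\Sigma)$.

Choose one $r$ which works for a finite affine cover of $S^\circ$. Then $Y=Z_d/K_r$ is a scheme affine over $S^\circ$, so it is quasi-affine. Moreover, $Z_d\to Y$ has sections Zariski locally.

\emph{Step 4: the quotient.} Two points $f,f'\in Z_d(R)$ differ by an element of $\bW(R)^\times$ if and only if $f_if_j'=f_jf_i'$ for all $i,j$ and the resulting unit $f'/f\in\widetilde R^\times$ has order $0$. These are closed conditions. So $L^+\bG_m\times Z_d\to Z_d\times Z_d$ is a closed immersion, and hence so is $L_r^+\bG_m\times Y\to Y\times Y$. Now apply Lemma \ref{lm:quotient}.
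\end{proof}

We can now prove the two main results.

\begin{thm}\label{thm:dichotomy}
If $X$ has no rational curves, then $LX^\circ$ is an ind-scheme and $L^\natural X$ is an ind-space. If there is a non-constant map $\bfP^1_F\to X$, then neither of them is an ind-space.
\end{thm}

Theorem \ref{A} follows by applying this over all finite extensions of $F$.

\begin{proof}
Suppose that $X$ has no rational curves. By Propositions \ref{prop:bound} and \ref{prop:pieces}, all $Z_d$ are schemes. The inclusions $Z_d\subseteq Z_{d+1}$ are open, so $Z_\infty=\bigcup_dZ_d$ is a scheme. The order of a point of $LX^\circ(R)$ is a bounded function on $\Spec R$. Hence $LX^\circ$ is the increasing union of the closed subfunctors $\varpi^{-a}Z_\infty=\{\ord\ge-a\}$. The same argument applies to $L^\natural X$ and the spaces $Z_d/L^+\bG_m$.

Now let $\gamma\colon\bfP^1_F\to X$ be non-constant, given by forms of degree $\delta\ge1$ with coefficients in $\caO$. Take $V$ as in Lemma \ref{lm:FF} and $0\ne t\in\fm$. Put $\xi=\varpi-[t]$ and $f^{(m)}=\gamma(\xi,[t]^m)$ for $m\geq 1$. As $(\xi,[t]^m)=(\xi,\varpi^m)$, we have $f^{(m)}\in LX^\circ(V)$ and $\cond(f^{(m)})\ge m$. Over the residue field, $f^{(m)}$ becomes $\varpi^\delta\gamma(1,0)$. So all $f^{(m)}$ lie in $Z_d(V)$ for one $d$, and $\cond\langle f^{(m)}\rangle\ge m-d$.

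Suppose that $LX^\circ=\bigcup U_i$ is an ind-space. The quasi-compact schemes $\varpi^jZ_0$ with $0\le j\le d$ all map into one $U_i$. The closed immersion $U_i\cap Z_d\to Z_d$ is then bijective on field-valued points. As perfect rings are reduced, it is an isomorphism. So $Z_d$ is an algebraic space, and it is quasi-compact because the $\varpi^jZ_0$ cover it. This contradicts Lemma \ref{lm:qc}. The same argument with $Z_d/L^+\bG_m$ applies to $L^\natural X$.
\end{proof}

\begin{thm}\label{thm:rep}
Let $x$ run over the points of $LX$ with values in valuation rings. Consider the conditions:
\begin{itemize}
\item[(i)] $LX$ is an algebraic space;
\item[(ii)] $\cond(x)$ is bounded;
\item[(iii)] $\hgt(x)$ is bounded.
\end{itemize}
Then \textup{(i)} and \textup{(ii)} are equivalent, and they imply \textup{(iii)}. If $X$ has no rational curves, all three are equivalent. When \textup{(i)} holds, $LX$ is quasi-compact and separated.
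\end{thm}
\begin{proof}
The last assertion follows from (F4) and (F2). Lemma \ref{lm:qc} shows that (i) implies (ii). Condition (ii) implies (iii) and all $(\mathrm B_d)$. By Proposition \ref{prop:bound}, it remains to prove (i) assuming that all heights are at most $h$ and that $(\mathrm B_{2h})$ holds.

By Proposition \ref{prop:pieces}, $Z=Z_{2h}/L^+\bG_m$ is a quasi-compact separated algebraic space. Let $U\subseteq Z$ be the complement of the closure of the quasi-compact open $\{\ord<h\}$. Every point of this closure is a specialization of a point of order less than $h$. Specializations are realized by valuation rings, so they raise the order by at most $h$. Hence $U$ contains all points of order $2h$.

We claim that $U\to L^\natural X$ is an open immersion. Take a map $\Spec R\to L^\natural X$. The pullback $Z_R$ of $Z$ is the reduced, constructible, locally closed subscheme $\{0\le\ord\le2h\}$ of $\Spec R$. The pullback $U_R$ of $U$ is open in $Z_R$. A point of $U_R$ has order between $h$ and $2h$. So all its generizations lie in $Z_R$, and hence in $U_R$. Thus $U_R$ is a union of constructible sets and is stable under generization. It is therefore open, which proves the claim.

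The translates $\varpi^jU$, for $j\in\bZ$, cover $L^\natural X$. So $L^\natural X$ is an algebraic space. By Corollary \ref{cor:torsor}, $LX$ is its quotient by a free action of $\bZ$, hence an algebraic space too.
\end{proof}

\section{Loops of smooth schemes and N\'eron models}

In this section $X$ need not be projective.

\begin{thm}\label{thm:neron}
Let $\fX$ be a separated $\caO$-scheme of finite type with smooth generic fibre $X$. The following are equivalent:
\begin{itemize}
\item[(i)] $L^+\fX\to LX$ is an isomorphism;
\item[(ii)] $\fX(B)\to X(B[\varpi^{-1}])$ is bijective for every smooth $\caO$-algebra $B$.
\end{itemize}
\end{thm}

The proof rests on the next lemma, an approximation argument in the style of Elkik \cite{Elk73}. Its first step is a well-known use of alterations, see \cite{AD21}. We call an algebra \emph{ind-smooth} if it is a filtered colimit of smooth algebras.

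\begin{lm}\label{lm:smooth}
Let $X$ be smooth, separated and of finite type over $F$. Let $R$ be a product of valuation rings with algebraically closed fraction fields, and let $x\in X(\widetilde R)$. Then there are a smooth $\caO$-algebra $B$ and a map $B\to\bW(R)$ such that $x$ comes from $X(B[\varpi^{-1}])$.
\end{lm}
\begin{proof}
First, $R$ is ind-smooth over $k$. Indeed, let $R_0\to R$ be a map from a finitely generated $k$-algebra. By de Jong \cite{dJ96} there is a proper surjection onto $\Spec R_0$ from a smooth $k$-scheme. Each factor of $R$ lifts to a member of a fixed finite affine cover of that scheme. So $R_0\to R$ factors through a smooth $k$-algebra, as required. By \cite[Tag 07CM]{Sta}, the flat $\caO/\varpi^m$-algebra $\bW_m(R)$ is then ind-smooth for every $m$.

By the Jouanolou--Thomason device \cite[Proposition 4.4]{Wei89}, some torsor under a vector bundle on $X$ is an affine scheme. The point $x$ lifts to this torsor, so we may assume that $X$ is affine. After rescaling coordinates, $X=\Spec F[z_1,\dots,z_N]/I_F$ and $x$ is a tuple $a\in\bW(R)^N$. Put $I=I_F\cap\caO[z]$.

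By smoothness, the projection $F[z]/I_F^2\to F[z]/I_F$ has a section. So there is a tuple $\eta$ of elements of $I_F$ with $q(z+\eta)\in I_F^2$ for all $q\in I$. Choose $c\geq 0$ such that the entries of $\varpi^c\eta$ lie in $I$, and such that $\varpi^cq(z+\eta)\in I^2$ for $q$ in a finite generating set of $I$. Put $m=c+1$.

Let $D$ be a $\varpi$-adically complete, torsion-free $\caO$-algebra, and let $b\in D^N$ solve $I$ modulo $\varpi^{m'}$, with $m'\ge m$. Then $b+\eta(b)$ is congruent to $b$ modulo $\varpi^{m'-c}$ and solves $I$ modulo $\varpi^{2m'-c}$. Iterating, we obtain in the limit an exact solution $\pi(b)$. It is functorial in $D$, and $\pi(b)=b$ if $b$ is already a solution.

The map $\caO[z]/I\to\bW_m(R)$ factors through a smooth $\caO/\varpi^m$-algebra. Lift the latter to a smooth $\caO$-algebra $D_0$ \cite[Tag 07M8]{Sta}, and lift its map to $\bW_m(R)$ to a map $\psi\colon D_0\to\bW(R)$. We get $b_0\in D_0^N$ which solves $I$ modulo $\varpi^m$ and satisfies $\psi(b_0)\equiv a\bmod\varpi^m$.

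Let $D$ be the $\varpi$-adic completion of $D_0[w_1,\dots,w_N]$, and put $b=b_0+\varpi^mw$. Extend $\psi$ to $D$ so that $\psi(b)=a$. Then $\psi(\pi(b))=\pi(a)=a$, so $\caO[z]/I\to\bW(R)$ factors through $D$. As $D_0[w]$ is excellent, $\caO\to D$ is a regular map of noetherian rings. So $D$ is ind-smooth by Popescu's theorem \cite[Tag 07GC]{Sta}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neron}]
Both maps are injective, as $\fX$ is separated.

Assume (ii), and let $x\in LX(R)$. Choose a v-cover $R\to R'$ with $R'$ as in Lemma \ref{lm:smooth}. By that lemma and (ii), $x|_{R'}$ lies in $L^+\fX(R')$. By (F1) and (F4) it descends to a point of $L^+\fX(R)$. This point maps to $x$, because $\widetilde R\to\widetilde{R'}$ is injective and $X$ is separated.

Assume (i), and let $x\in X(B[\varpi^{-1}])$ with $B$ smooth over $\caO$. Lift $B/\varpi\to(B/\varpi)^\pf$ to a map $B\to B'=\bW((B/\varpi)^\pf)$. This map is faithfully flat modulo $\varpi$, and it is flat by the local criterion and \cite[Tag 0912]{Sta}. So $B''=B'\times B[\varpi^{-1}]$ is faithfully flat over $B$. By (i), the pullback of $x$ extends to a point of $\fX(B'')$. Its two pullbacks to $B''\otimes_BB''$ agree after inverting $\varpi$. As this ring is $\caO$-flat and $\fX$ is separated, they agree. Hence the point descends to $\fX(B)$.
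\end{proof}

\begin{cor}\label{cor:examples}
\begin{itemize}
\item[(i)] If $X$ is an abelian variety with N\'eron model $\fX$, then $LX=L^+\fX$.
\item[(ii)] If $X$ is a smooth proper connected curve of positive genus with minimal proper regular model $\fX$, then $LX=L^+\fX$.
\item[(iii)] If an $F$-scheme $X$ admits a finite map to an abelian variety, then $LX$ is a scheme.
\end{itemize}
\end{cor}
\begin{proof}
Part (i) is immediate from the theorem. In (ii), the smooth locus of $\fX$ is a N\'eron model of $X$ by Liu--Tong \cite[Theorem 1.1]{LT16}, so $\fX$ has the mapping property. Part (iii) follows from (i), since $L$ turns finite morphisms into affine ones \cite[Lemma 4.5]{Iva26}.
\end{proof}

\begin{cor}\label{cor:discs}
Let $X\subseteq\bfP^N_F$ be smooth and projective without rational curves, and put $\breve\caO=\bW(\bar k)$. Then $LX$ is an algebraic space if and only if there is an $h$ with the following property. If $f\in\breve\caO[\![t]\!]^{N+1}$ is non-zero modulo $\varpi$ and lies in $X^\circ(\breve\caO[\![t]\!][\varpi^{-1}])$, then $f(0)\not\equiv0\bmod\varpi^{h+1}$.
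\end{cor}
\begin{proof}
Necessity follows from Theorem \ref{thm:rep}, by taking $V=\bar k[\![t]\!]^\pf$ and substituting $[t]$ for $t$.

Conversely, assume that $h$ has the stated property. By Theorem \ref{thm:rep} it suffices to exclude a point $x\in LX(V)$ with $\hgt(x)>h$. We may assume that $V$ has algebraically closed fraction field. Take $B\to\bW(V)$ as in Lemma \ref{lm:smooth}. The local rings of $B$ are factorial. So, after localizing $B$, we may assume that $B/\varpi$ is a domain and that $x$ comes from some $f\in B^{N+1}\cap X^\circ(B[\varpi^{-1}])$ which is non-zero modulo $\varpi$.

As $\hgt(x)>h$, the zero locus of $f$ in $L^+_{h+1}\Spec B$ is non-empty. Hence it has a $\bar k$-point, which lifts to a map $b\colon B\to\breve\caO$. Choose a formal arc $b'\colon B\to\bar k[\![t]\!]$ through the reduction of $b$, with $b'(f)\ne0$. By smoothness, the map $(b,b')\colon B\to\breve\caO[\![t]\!]/(\varpi t)$ lifts to $\breve\caO[\![t]\!]$. The image of $f$ contradicts the choice of $h$.
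\end{proof}

\section{Absence of rational curves does not imply representability}

A disc has wild \'etale covers of positive genus, and these admit maps of unbounded degree to abelian varieties. A Weil restriction turns such maps into loops of unbounded height.

\begin{thm}\label{thm:counter}
There is a smooth, projective, geometrically connected $F$-scheme $X$ without rational curves such that $LX$ is not an algebraic space, while $LX'$ is a scheme for some finite \'etale cover $X'\to X$.
\end{thm}
\begin{proof}
Weil restriction along a totally ramified separable extension $F'/F$ does not change loop spaces. Geometrically it replaces a variety by a product of conjugates, so it preserves the other assertions too. If $\charac F=0$, we may therefore assume that $p$ is a unit times $\lambda^{p-1}$ for some $\lambda\in\varpi^4\caO$.

\emph{Step 1: a wild cover of the disc.} Let $m=3$ if $p=2$, and $m=2$ otherwise. Put
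\[ P(y)=\begin{cases}\lambda^{-p}\bigl((1+\lambda y)^p-1\bigr)&\text{if }\charac F=0,\\ y^p-y&\text{if }\charac F=p.\end{cases} \]
The first polynomial is the usual deformation of the Artin--Schreier equation to the Kummer equation \cite{SOS89}. In both cases $P\in\caO[y]$ is monic of degree $p$ with separable reduction. The equation $z^m=P(y)$ defines a tame cover of the $y$-line, totally ramified at infinity. So it has a smooth proper model $\caC$ over $\caO$, of genus $(m-1)(p-1)/2\ge1$, with a section at infinity. The function $z$ gives a finite flat map $\caC\to\bfP^1_\caO$ of degree $p$.

Let $V=k[\![t]\!]^\pf$ and $z_0=[t]/\varpi\in\bfA^1(\widetilde V)$. If $\charac F=p$, the map $\caC_F\to\bfP^1_F$ is \'etale over $\bfA^1_F$. If $\charac F=0$, it is the cover $(1+\lambda y)^p=1+\lambda^pz^m$, and $\lambda^pz_0^m\in\varpi\bW(V)$. In both cases $z_0$ maps into the locus over which the cover is \'etale.

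\emph{Step 2: globalizing the cover.} We construct a smooth, projective, geometrically connected curve $C'$ of positive genus and a finite map $z\colon C'\to\bfP^1_F$ with two properties. First, $z_0$ lifts to a point of $C'(\widetilde V)$. Second, the normalization $C$ of $C'\times_{\bfP^1}\caC_F$ is \'etale over $C'$.

If $\charac F=0$, let $C'$ be given by
\[ s^p=1-(-\lambda^pz^m)^\ell, \]
with $\ell$ large and prime to $p$. The right-hand side is a separable polynomial of degree prime to $p$, and it is divisible by $1+\lambda^pz^m$. So $C'$ has positive genus and is totally ramified over all branch points of $\caC_F$. Abhyankar's lemma shows that $C\to C'$ is \'etale. At $z_0$ the right-hand side lies in $1+\varpi^\ell\bW(V)$, so it is a $p$th power.

If $\charac F=p$, let $C'$ be given by
\[ s^p-s=r(z):=\frac{\varpi^{3m}z^{2m}}{1+\varpi^{3m}z^m}. \]
The function $r$ has $m+1$ geometric poles, all separable over $F$ and of order prime to $p$. So $C'$ is smooth of positive genus. On $C$ we have $(y-s)^p-(y-s)=z^m-r(z)$, and the right-hand side is regular at $z=\infty$. Hence $C\to C'$ is \'etale. Finally, $r(z_0)\in\varpi\bW(V)$, so $z_0$ lifts by Hensel's lemma.

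\emph{Step 3: the variety.} Let $J$ be the Jacobian of $\caC$, an abelian scheme over $\caO$, and let $j\colon\caC\to J$ be the Abel--Jacobi map. Put
\[ X=\Res_{C/C'}(J_F\times C), \]
see \cite[\S7.6]{BLR90}. Let $C''\to C'$ be a finite \'etale cover which splits $C$. Then $X'=X\times_{C'}C''$ is isomorphic to $J_F^{\,p}\times C''$. Thus $X$ is an abelian scheme over $C'$. It is smooth, projective and geometrically connected, and it has no rational curves. By Corollary \ref{cor:examples}, $LX'$ is a scheme.

\emph{Step 4: loops of large height.} Fix a lift of $z_0$ to $C'(\widetilde V)$. By Steps 1 and 2,
\[ \Spec\widetilde V\times_{C'}C=\Spec\widetilde V\times_{\bfP^1}\caC. \]
So for $n\ge1$ the map $nj\colon\caC\to J$ defines a point $x_n\in X(\widetilde V)=LX(V)$.

Embed $J$ into $\bfP^N_\caO$ by a symmetric line bundle. Suppose given a finite locally free map $T'\to T$ of degree $p$ and a map $b=[b_0:\dots:b_N]\colon T'\to\bfP^N$. The norm of $\sum_ib_iu_i$ is a form of degree $p$ in the variables $u_i$. Its coefficients are sections of $\Nm(b^*\caO(1))$. They have no common zero, since over a geometric point the norm is a product of non-zero linear forms. So they define a map $T\to\bfP^M$, compatibly with base change.

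Applied to the universal map $X\times_{C'}C\to J_F$, this construction gives a morphism $\nu\colon X\to\bfP^M_F$. Applied to $nj$ and $\caC\to\bfP^1_\caO$, it gives a morphism $\gamma_n\colon\bfP^1_\caO\to\bfP^M_\caO$ of degree $n^2\delta$, where $\delta=\deg j^*\caO(1)>0$. Write $\gamma_n$ as a tuple of forms without common zero on $\bfP^1_\caO$. By base change,
\[ \nu(x_n)=\langle\gamma_n([t],\varpi)\rangle. \]
Both $\gamma_n(1,0)$ and $\gamma_n(0,1)$ are non-zero modulo $\varpi$. So $\gamma_n([t],\varpi)$ has order $0$ at the generic point of $\Spec V$, and order $n^2\delta$ at the closed point. Thus
\[ \cond(\nu(x_n))\ge\hgt(\nu(x_n))=n^2\delta \]
is unbounded. By Lemma \ref{lm:qc}, $LX$ is not an algebraic space.
\end{proof}

By Theorem \ref{thm:neron}, this variety has no N\'eron model. By Theorem \ref{thm:dichotomy}, the $\bZ$-cover $L^\natural X$ of its loop space is an ind-space. It is not an algebraic space, since $LX$ is not. So ind-spaces cannot be replaced by algebraic spaces in Theorem \ref{A}.

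\end{document}
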